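\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[When is the logarithm extremal?]{When is the logarithm extremal in the John--Nirenberg inequality for $\BMO^p$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(\ve,p)$ for which the logarithm gives the best constant in the integral John--Nirenberg inequality on the $\ve$-ball of $\BMO^p$ of an interval. This happens exactly when $p>1$ and $\ve$ is at least a certain threshold, which we determine. For $1<p<2$ the threshold is strictly smaller than the one in Slavin's theorem. For $p>2$ it is given by a renewal equation. We also extend the formula for the John--Nirenberg constant to $p\ge1/8$ and show that it is accurate to within four percent for every $p>0$. The proofs use the rising sun lemma in place of Bellman functions.
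\end{abstract}

\maketitle

\section{Preliminaries and main results}

Let $\av\vf J$ be the mean of a function $\vf$ over an interval $J$. For $p>0$ and $\vf$ integrable on an interval $Q$, put
$$
\|\vf\|_{\BMO^p}=\sup_{\text{interval }J\subset Q}\av{|\vf-\av\vf J|^p}J^{1/p}.
$$
These quantities increase with $p$ and are all equivalent; see \cite{jn} and, for $p<1$, \cite{weak}. The two best constants in the integral John--Nirenberg inequality are
$$
C(\ve,p)=\sup\big\{\av{e^{\vf-\av\vf Q}}Q:\ \|\vf\|_{\BMO^p}\le\ve\big\},\qquad
\ve_0(p)=\sup\{\ve:\ C(\ve,p)<\infty\}.
$$
The second is called the John--Nirenberg constant of $\BMO^p$. Set
$$
\omega=\omega(p)=\Big[\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1\Big]^{1/p}=\|1+\log t\|_{L^p(0,1)}.
$$
To say that multiples of $\log(1/t)$ are extremal is to say that
\begin{equation}\label{eps}
\ve_0(p)=\omega(p)
\end{equation}
and, for a given $\xi\in(0,1)$, that
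\begin{equation}\label{main}
C(\xi\omega(p),p)=\frac{e^{-\xi}}{1-\xi}.
\end{equation}

Korenovskii \cite{kor} proved \eqref{eps} for $p=1$; see also Lerner \cite{ler}. Slavin and Vasyunin \cite{sv} proved both formulas for $p=2$. Our starting point is the main theorem of Slavin \cite{s}, which gives \eqref{eps} for $1\le p\le2$, and \eqref{main} for $1<p\le2$ and $\xi\ge2-p$. The sequel \cite{sv2} established \eqref{eps} for $p>2$, but did not find $C(\ve,p)$ there for any $\ve>0$. Stolyarov and Zatitskiy \cite{sz} transferred \eqref{eps}, for $p\ge1$, to the line.

\subsection{Main result for $C(\ve,p)$}
For $p>1$, $0<\xi<1$ and real $s$, let
$$
k(s)=\frac{p(p-1)}{p-1+\omega^p}\,|s-1|^{p-2},\qquad d_\xi(s)=k(s)-(1-\xi)e^{\xi s}.
$$
Convolutions are taken on the half-line: $(f*g)(s)=\int_0^sf(s-y)g(y)\,dy$. Let
$$
a_\xi=d_\xi+k*d_\xi+k*k*d_\xi+\cdots
$$
be the locally integrable solution of the renewal equation $a_\xi=d_\xi+k*a_\xi$ on $[0,\infty)$. Consider two conditions on $\xi$:
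\begin{gather}
a_\xi(s)\ge0\quad\text{for almost all }s>0,\tag{A}\\
\Delta_\xi(j):=\int_0^j(j-y)\,d_\xi(-y)\,dy\ge0\quad\text{for all }j>0.\tag{B}
\end{gather}
For $1<p<2$, let $\xi_*(p)$ be the infimum of the $\xi\in(0,1)$ that satisfy (B). For $p\ge2$, define it in the same way using (A).

\begin{theorem}\label{t1}
Let $p>0$ and $0<\xi<1$. Formula \eqref{main} holds if and only if $p>1$ and $\xi\ge\xi_*(p)$. In all other cases its left-hand side is the larger one. Moreover, $\xi_*(2)=0$,
\begin{equation}\label{small}
\tfrac23(2-p)\le1-k(0)\le\xi_*(p)<2-p\qquad\text{for }1<p<2,
\end{equation}
and, with absolute constants $c_1,c_2>0$,
\begin{equation}\label{large}
\xi_*(p)>0,\qquad\frac{c_1}{\Gamma(2p-2)}\le1-\xi_*(p)\le\frac{c_2}{\Gamma(2p-2)}\qquad\text{for }p>2.
\end{equation}
\end{theorem}

In particular, $p=2$ is the only exponent for which \eqref{main} holds for every $\xi$. We do not compute $C(\ve,p)$ below the threshold.

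\begin{remark}
Numerically, $\xi_*(3/2)\approx0.424$. For $p=4$ we have $k(s)=(s-1)^2$, and the Laplace transform gives
$$
(\xi^2+2)\,a_\xi(s)=\xi^3e^{\xi s}+2\xi\cos(\sqrt2s)-2\sqrt2\sin(\sqrt2s),
$$
so that $\xi_*(4)\approx0.983$. The threshold jumps at $p=2$. Indeed, as $p\downarrow2$ we have $k(1)=0$, while $a_\xi(s)\to\xi e^{\xi s}$ boundedly on $[0,1)$. Hence $a_\xi(1)\to\xi e^\xi-1$, and $\liminf_{p\downarrow2}\xi_*(p)>0.567$.
\end{remark}

\subsection{Main result for $\ve_0(p)$}
Although \eqref{main} never holds for $p<1$, formula \eqref{eps} extends well into that range.

\begin{theorem}\label{t2}
If $1/8\le p<1$, then $\ve_0(p)=\omega(p)$, and there is $N_p<\infty$ such that
$$
|\{x\in Q:\ |\vf(x)-\av\vf Q|>t\}|\le N_p\,|Q|\,e^{-\omega(p)t/\|\vf\|_{\BMO^p}},\qquad t>0,
$$
for all non-constant $\vf\in\BMO$. For every $p>0$,
$$
0.96\,\omega(p)\le\ve_0(p)\le\omega(p).
$$
\end{theorem}

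Thus $\ve_0(p)>0.47$ for all $p>0$. We do not determine its exact value for $p<1/8$.

Section~\ref{crit} states the tools, and Section~\ref{proofs} derives the two theorems from them. The upper estimates are proved in Section~\ref{direct}. Section~\ref{converse} constructs the functions that beat the logarithm.

\section{The extremality criterion and discussion}\label{crit}

Throughout, $X$ is a random variable with density $e^{-s}$ on $(0,\infty)$. Let
$$
\ell(x)=\ell_p(x)=\frac{|x|^p-1}p,\qquad c=c(p)=-\ell(\omega)=-\E\,\ell(X-1),
$$
$$
q(w)=\ell(w)-c(w-1)=\omega^p\ell(w/\omega)-cw,\qquad\kappa=q'(1)=1-c.
$$
The function $\ell_p(x)$ increases with $p$ and is at least $\log|x|$. Also,
\begin{equation}\label{mono}
\ell(x)/x\ \text{ is strictly increasing on }(0,e),
\end{equation}
because $x\ell'(x)-\ell(x)\ge x^p(1-\log x)$. The function $\omega(p)$ increases, with $\omega(1)=2/e$, $\omega(2)=1$ and $\omega(0+)=e^{-{\rm Ei}(1)/e}=0.4979\ldots$ The function $c(p)$ decreases from $c(0+)=0.697\ldots$, so $\kappa>0$.

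We have $q(1)=\E q(1-X)=0$ and $q<0$ on $[0,1)$. For $p\ge1$ the last fact follows from convexity and $q(0)<0$; for $p<1$, from concavity on $[0,1]$ and $\kappa>0$. For $p>1$, integration by parts gives $\E\ell'(X-1)=-c$ and $\E\ell''(X-1)=\kappa$. Since $k(s)=q''(1-s)/\kappa$, it follows that
$$
\rho(s)=k(s)e^{-s}
$$
is a probability density on $(0,\infty)$. Its mean is $(\kappa-(p-1)c)/\kappa=\omega^p/\kappa$.

\begin{theorem}\label{criterion}
Let $0<\xi<1$. For $p>1$, formula \eqref{main} holds if and only if both {\rm(A)} and {\rm(B)} hold. For $0<p\le1$ it fails.
\end{theorem}

Let $\cone_p$ be the set of continuous functions $H$ of at most polynomial growth such that $\av{H(\vf-\av\vf Q)}Q\le0$ whenever $\|\vf\|_{\BMO^p}\le1$. This is a convex cone, independent of $Q$ and invariant under $x\mapsto-x$. It contains $\ell_p$ and $\pm x$, as well as all continuous minorants of polynomial growth of its elements. If $r<p$, then $\cone_r\subset\cone_p$.

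\begin{lemma}\label{shift}
Let $H\in\cone_p$ be non-positive on $(-\infty,0]$, and let $y\ge0$. Then $H(\cdot-y)\in\cone_p$. If $H$ vanishes near $-\infty$, then $x\mapsto\int_{-\infty}^{x-y}H$ also lies in $\cone_p$.
\end{lemma}

\begin{lemma}\label{tail}
Let $\lambda>0$ and $H(\lambda\,\cdot)\in\cone_p$. Suppose that $\Psi(w)=\int_{-\infty}^we^{v-w}H(v)\,dv$ is non-negative on $\mathbb R$ and that $\inf_{w\le0}\Psi(w)>0$. Then there is $N<\infty$ such that
$$
|\{\vf-\av\vf Q>t\}|\le Ne^{-t}|Q|\qquad\text{whenever }\|\vf\|_{\BMO^p}\le\lambda,\ t>0.
$$
In particular, $\ve_0(p)\ge\lambda$.
\end{lemma}

\subsection{Discussion}
The logarithm attains its norm on every interval $(0,t)$, and $a_\xi$ is the density of the Lagrange multipliers for these constraints. Condition (A) says that the multipliers have the right sign. Condition (B) says that nothing is gained by a downward jump near $t=1$.

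The use of the rising sun lemma for sharp BMO estimates goes back to Klemes \cite{kl} and Korenovskii \cite{kor}. We iterate it over equally spaced levels, as Lerner \cite{ler} does. The sum over levels in the proof of Lemma~\ref{tail} is modeled on the martingales of Az\'ema and Yor \cite{ay}. To verify (A) we use lower bounds on hazard rates, a familiar device in renewal theory (cf.\ \cite{bl}). In these terms, local convexity of the Bellman candidate in \cite{s} is the inequality $\rho(s)\ge(1-\xi)\int_s^\infty\rho$ for all real $s$. This is stronger than (A) and (B) together, and for $p>2$ it always fails at $s=1$.

\section{Proofs of the main results}\label{proofs}

We first prove two lemmas. We then deduce the main theorems, assuming the three statements of Section~\ref{crit}.

Let $X_L$, $0<L\le\infty$, be $X$ conditioned on $X\le L$, and write $\mathcal O(Y)=\E|Y-\E Y|^p$. If $\vf(t)=f(\log(1/t))$, then on $(e^{-s-L},e^{-s})$ the function $\vf$ is distributed as $f(s+X_L)$. The norm of the logarithm is computed in \cite{s} for $p\ge1$ and stated there without proof for $p<1$. We need a strict version.

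\begin{lemma}\label{log}
For $p>0$ and $L<\infty$ we have $\mathcal O(X_L)<\omega^p=\mathcal O(X)$. Hence $\log(1/t)$ has norm $\omega$ on $(0,1)$, so that $\ve_0(p)\le\omega$ and $C(\xi\omega,p)\ge e^{-\xi}/(1-\xi)$.
\end{lemma}

\begin{proof}
The density of $X_L-\E X_L$ is proportional to $e^{-x}$ on an interval $[-u,v]$ with $(1-u)e^u=(1+v)e^{-v}=:1-\tau$. Here $u<v$ are increasing functions of $\tau\in(0,1)$, and $d\tau=ue^udu=ve^{-v}dv$. Put
$$
I(\tau)=\int_{-u}^v(|x|^p-\omega^p)e^{-x}dx,\qquad\text{so that}\qquad I'(\tau)=\frac{u^p-\omega^p}u+\frac{v^p-\omega^p}v.
$$
As $I(0+)=I(1-)=0$, it suffices to show that $I'$ is negative up to some point and positive after it. For $p\ge1$, the sign of $I'$ is that of $(vu^p+uv^p)/(u+v)-\omega^p$. This strictly increases with $\tau$, by convexity of $|x|^p$.

Let $p<1$. If $u\ge\omega$, then $I'>0$. If $u<\omega$, then $u<3/4$, and we claim that $v<5u/2$. This amounts to positivity of $\frac72u+\log(1-u)-\log(1+\frac52u)$. That function vanishes at $0$, first increases and then decreases, and is positive at $3/4$. So $v<e\omega$, and by \eqref{mono}, $I'$ strictly increases as long as $u<\omega$.
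\end{proof}

Write $\theta=1-\xi$ and $\bar\sigma(s)=\int_s^\infty\sigma$.

\begin{lemma}\label{ren}
Let $p>1$.
\begin{enumerate}
\item If {\rm(A)} holds for $\xi$, it holds for every $\xi'\in(\xi,1)$.
\item Let $\sigma=\rho$ or $\sigma=\frac12(\rho+\rho*\rho)$. If $\sigma\ge\theta\bar\sigma$ on $(0,\infty)$, then {\rm(A)} holds.
\item If {\rm(A)} holds, then $d_\xi(0)\ge0$, $\theta\le\kappa/\omega^p$, and $\int_0^\infty a_\xi e^{-\lambda s}ds<\infty$ for all $\lambda>\xi$. If in addition $p\ge2$, then {\rm(B)} holds.
\item If $p<2$, then $1-k(0)\ge\frac23(2-p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_0$ be the unit mass at $0$, $\tilde a=a_\xi e^{-s}$ and $e_\theta=\theta e^{-\theta s}$. The renewal equation reads
\begin{equation}\label{tilt}
(\delta_0+\tilde a)*(\delta_0-\rho)=\delta_0-e_\theta.
\end{equation}

(1) For large $z$, the Laplace transform of $\delta_0+a_\xi$ is $\frac{z-1}{(z-\xi)(1-\hat k(z))}$. Hence
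$$
\delta_0+a_{\xi'}=(\delta_0+a_\xi)*\big(\delta_0+(\xi'-\xi)e^{\xi's}\big)\ge0.
$$

(2) Put $\beta=\sigma-\theta\bar\sigma$. Laplace transforms show that $\delta_0-\sigma=(\delta_0-e_\theta)*(\delta_0-\beta)$. Also $\delta_0-\sigma=(\delta_0-\rho)*\nu$, where $\nu=\delta_0$ or $\nu=\delta_0+\rho/2$. Therefore $\delta_0+\tilde a=\nu*\sum_{n\ge0}\beta^{*n}\ge0$.

(3) Since $a_\xi$ is continuous on $[0,1)$, we have $d_\xi(0)=a_\xi(0)\ge0$. For $p\ge2$, $d_\xi(-y)\ge d_\xi(0)$ when $y\ge0$, which gives (B). Integrating \eqref{tilt} over $[0,s]$ gives $\bar\rho+\bar\rho*\tilde a=e^{-\theta s}$. By Tonelli's theorem,
$$
\Big(\int_0^\infty\bar\rho\,e^{(1-\lambda)s}ds\Big)\Big(1+\int_0^\infty a_\xi e^{-\lambda s}ds\Big)=\frac1{\lambda-\xi}.
$$
This proves the integrability. Taking $\lambda=1$ gives $\omega^p/\kappa\le1/\theta$.

(4) The function $p\mapsto\omega^p=\E|X-1|^p$ is convex. Its derivative at $p=2$ is
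$$
\frac1e\Big(\Gamma'(3)+\int_0^1t^2e^t\log t\,dt\Big)\le\frac{\Gamma'(3)-1/9}e<\frac23.
$$
So $\omega^p\ge(2p-1)/3$, and
$$
1-k(0)=\frac{\omega^p-(p-1)^2}{\omega^p+p-1}\ge(2-p)\frac{3p-2}{5p-4}\ge\frac23(2-p).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
By Theorem~\ref{criterion} and Lemma~\ref{log}, two things remain. We must show that for $p>1$ conditions (A) and (B) hold together exactly when $\xi\ge\xi_*$, and we must estimate $\xi_*$.

\emph{The case $1<p<2$.} Put $\delta=2-p$. Since $d_\xi(-y)$ is continuous and increasing in $\xi$, (B) holds exactly for $\xi\ge\xi_*$. Letting $j\to0$ in (B) gives $d_\xi(0)\ge0$, so $\xi_*\ge1-k(0)$. For $\xi\le\delta$, minimization in $y$ shows that $d_\xi(-y)\ge0$ for all $y\ge0$ if
$$
k(0)(\xi/\delta)^\delta e^{\delta-\xi}\ge1-\xi.
$$
At $\xi=\delta$ this holds strictly, since $\omega<1$ gives $k(0)>p-1$. Thus $\xi_*<\delta$, and \eqref{small} follows from Lemma~\ref{ren}(4).

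Now take $\xi=\xi_*$ and $\beta=\rho-\theta\bar\rho$. Then $\beta(0)=d_\xi(0)\ge0$ and $\beta'(s)=\rho(s)\big(\frac\delta{1-s}-\xi\big)$. So $\beta$ increases on $(0,1)$ and decreases to $0$ on $(1,\infty)$. By Lemma~\ref{ren}(2) and (1), (A) holds for all $\xi\ge\xi_*$.

\emph{The case $p\ge2$.} By Lemma~\ref{ren} and continuity in $\xi$, (A) holds exactly for $\xi\ge\xi_*$ and implies (B). For $p=2$ we have $a_\xi=\xi e^{\xi s}$, so $\xi_*=0$. For $p>2$ we have $\omega>1$, hence $\kappa<\omega^p$, and $\xi_*>0$ by Lemma~\ref{ren}(3).

Let $r=p-2>0$; all implied constants below are absolute. We have $1/k(0)=\E|X-1|^r\asymp\Gamma(r+1)$, so
$$
b:=(k*k)(1)=k(0)^2\,\frac{\Gamma(r+1)^2}{\Gamma(2r+2)}\asymp\frac1{\Gamma(2p-2)}.
$$
Stirling's formula gives $k(0)^3\lesssim b\lesssim k(0)(r+2)^{-r}\lesssim1$.

Suppose (A) holds. Then $a_\xi(1)\ge0$ by continuity. Since $k(1)=0$, $d_\xi\le k$, and $k\le k(0)$ on $[0,1]$,
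$$
\theta\le(k*a_\xi)(1)\le\sum_{n\ge2}k^{*n}(1)\le b+\sum_{n\ge3}\frac{k(0)^n}{(n-1)!}\lesssim b.
$$
This is the upper bound in \eqref{large}. For the lower bound it suffices, by Lemma~\ref{ren}(2), to show that $\sigma\gtrsim b\,\bar\sigma$ for $\sigma=\frac12(k+k*k)e^{-s}$.

For $0\le t\le1/(r+2)$,
$$
(k*k)(1-t)\ge k(0)^2\int_0^{1/2}y^r(1-y)^rdy=\frac b2,\qquad (k*k)(1+t)\ge(1-t)^{2r+1}b\ge e^{-2}b.
$$
The rest of $[0,4r+4]$ consists of two intervals on which $\rho$ is log-concave. At their endpoints $\rho\gtrsim k(0)(r+2)^{-r}$. Hence $\sigma\gtrsim b\ge b\,\bar\sigma$ on $[0,4r+4]$. For $s>2$,
$$
(k*k)(s)=k(0)^2(s-2)^{2r+1}\int_{-1/(s-2)}^{1+1/(s-2)}|y(1-y)|^r\,dy,
$$
so $(k+k*k)/(s-2)^{2r+1}$ decreases. For $s\ge4r+4$ it follows that $\sigma e^{s/2}$ decreases, and so $\bar\sigma\le2\sigma$. \qed

\subsection{Proof of Theorem \ref{t2}}
By \cite{s,sv2} we may assume $p<1$. The upper bound is in Lemma~\ref{log}. We would like to use Lemma~\ref{tail} with $H=q$, but $q(w)\to-\infty$ as $w\to+\infty$. We correct this with translates of
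$$
K_p(x)=(\ell_p(x)+\gamma_px)\,\chi_{(-3/2,\infty)}(x),\qquad\gamma_p=\tfrac23\,\ell_p(\tfrac32).
$$
This function is continuous, and by \eqref{mono} it is negative on $(-3/2,0]$.

\smallskip
\emph{Step 1: $K_p\in\cone_p$.} Apply Lemma~\ref{shift}, with $y=5/2$, to the minorant $\ell\chi_{(-1,\infty)}$ of $\ell$. We obtain $R\in\cone_p$ that vanishes for $x\le3/2$ and equals $\int_0^u\ell(t-1)\,dt$ at $x=3/2+u$, $u\ge0$. At such points, the bounds $\ell\ge\log|\cdot|$ and $(2/3)^p\ell(3/2)\le\log(3/2)$ give
$$
(\tfrac23)^p(\ell(x)-\gamma_px)+\tfrac18R(x)\ge f_1(u):=\log(1+\tfrac23u)-\tfrac23u\log\tfrac32+\tfrac18\big((u-1)\log|u-1|-u\big).
$$
Since $f_1''=\frac1{8(u-1)}-\frac1{(u+3/2)^2}$, the function $f_1$ is concave on $[0,1]$ and convex on $[1,\infty)$. Moreover, $f_1(0)=0$, $f_1(2)>0.056$ and $0<f_1'(2)<0.016$. Hence $f_1\ge0$. Thus $K_p(-x)\le\ell(x)-\gamma_px+\frac18(\frac32)^pR(x)$ for all $x$, which proves the claim.

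\smallskip
\emph{Step 2: a computation for $p=1/8$.} In this step $\ell=\ell_{1/8}$, $K=K_{1/8}$ and $\gamma=\gamma_{1/8}=0.27727\ldots$ Let $M(v)=\int_{-\infty}^vK$. For $v\ge-3/2$,
$$
M(v)=\tfrac89v(\ell(v)-1)+\tfrac12\gamma v^2-1.09071\ldots
$$
Writing $v=u-3/2$, put
$$
h(u)=0.057K(v)+0.05M(v),\qquad f_0(u)=\ell(1+0.53u)-0.3233u,\qquad f=f_0+h.
$$
We claim that
\begin{equation}\label{cert}
f\ge0\ \text{ on }[\tfrac52,\infty),\qquad0\le\Theta(u):=\int_0^ue^{0.53(t-u)}f(t)\,dt\le\frac u3\ \text{ on }[0,\tfrac52].
\end{equation}

The function $f$ is concave on $[0,3/2]$, because $K$ and $M$ are concave on $[-3/2,0]$. For $v>0$,
$$
f''=0.05\gamma+v^{-7/8}\Big(0.05-\frac{0.049875}v\Big)-\frac78\cdot\frac{0.53^2}{(1+0.53u)^{15/8}}.
$$
The first term is $0.0138\ldots$ The second is below $0.014$ everywhere, below $0.001$ for $v\le1$, and above $0.008$ for $4\le v\le6$. The subtracted term exceeds $0.05$ for $v\le1$; it is below $0.02$ for $v\ge4$ and below $0.013$ for $v\ge6$. So $f''<0.03$, and $f$ is concave on $[3/2,5/2]$ and convex on $[11/2,\infty)$. To four decimal places,
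$$
\begin{array}{c|cccccc}
u&9/4&5/2&7/2&9/2&11/2&13/2\\\hline
f(u)&-0.0002&0.0053&0.0110&0.0084&0.0072&0.0118
\end{array}
$$
Linear interpolation gives $f\ge0.005-0.03/8>0$ on $[5/2,13/2]$. Beyond $13/2$, $f$ increases by convexity. This proves the first claim.

By the two concavity statements, the table, and $f(0)=0$, the function $f$ is first positive and then negative on $(0,9/4]$. Also $f>-0.0003$ on $[9/4,5/2]$. So $\Theta\ge0$ on $[0,5/2]$ will follow from $\Theta(9/4)>0.003$. Integrating the exponential series term by term gives, to four decimal places,
$$
I_1=\int_0^{9/4}e^{0.53(t-9/4)}f_0(t)\,dt=0.1348,\qquad I_2=\int_{-3/2}^{3/4}e^{0.53(v-3/4)}K(v)\,dv=-1.2000,
$$
and $M(3/4)=-1.8678$. After an integration by parts,
$$
\Theta(\tfrac94)=I_1+0.057I_2+\tfrac5{53}\big(M(\tfrac34)-I_2\big)>0.003.
$$
Finally, on $[0,5/2]$ we have $f_0\le0.21u$ and $h\le0.107\gamma<0.03$. Hence $\Theta\le0.105u^2+0.03u\le u/3$.

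\smallskip
\emph{Step 3: $1/8\le p<1$.} The product $c\omega$ is non-increasing for $p\in(0,1)$. Indeed, differentiating $c=-\ell_p(\omega)$ in $p$ gives $c'\le-\omega^{p-1}\omega'$, so $(c\omega)'\le(c-\omega^p)\omega'$. For $t\le1$ we have $\mathbb P(|X-1|\le t)=\frac2e\sinh t\le t$. Therefore $\omega^p\ge1/(1+p)$, that is, $c\le\omega^p$.

At $p=1/8$, the series $e\,\omega^p=\Gamma(p+1)+\sum_{n\ge0}\frac1{n!\,(n+p+1)}$ gives $\omega=0.53074\ldots$ and $c=0.60904\ldots$ So in our range $0.53<\omega<3/4$ and $c\omega<0.3233$.

Let $H(w)=q(w)+h((w-1)/\omega)$. By Step~1, Lemma~\ref{shift} and the inclusion $\cone_{1/8}\subset\cone_p$, we have $H(\omega\,\cdot)\in\cone_p$. On $(-\infty,1]$, $H=q$. This function decreases on $(-\infty,0]$ and is negative on $[0,1)$, while $\Psi(1)=\E q(1-X)=0$. So $\Psi$ is positive on $(-\infty,1)$ and decreasing on $(-\infty,0]$. For $u\ge0$,
$$
H(1+\omega u)\ge\ell_{1/8}(1+\omega u)-0.3233u+h(u)\ge f(u)+\frac{(\omega-0.53)u}{1+\omega u}.
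$$
By \eqref{cert}, the right-hand side is non-negative for $u\ge5/2$. For $u\le5/2$ it is at least $f+(\omega-0.53)\Theta=\Theta'+\omega\Theta$. Thus $\int_0^ue^{\omega t}H(1+\omega t)\,dt\ge0$ for all $u\ge0$, which means that $\Psi\ge0$ on $[1,\infty)$. Lemma~\ref{tail}, applied to $\pm\vf$, gives the first part of the theorem.

\smallskip
\emph{Step 4: $p<1/8$.} Take $\lambda=0.96\,\omega$, $\alpha=3\lambda/2\in(0.716,1)$ and $H(w)=K_p(-w/\lambda)$. This function decreases on $(-\infty,0]$, is negative on $[0,\alpha)$ and vanishes afterwards. So Lemma~\ref{tail} applies once we know that $\Psi(\alpha)\ge0$.

Let $G(w)=\E\ell(w-X)$. Then $G'=\ell-G$, $G(1)=\ell(\omega)$ and $G'(1)=c$. By Taylor's formula,
$$
\alpha\lambda^p\Psi(\alpha)=G(\alpha)+(1-\alpha)G'(\alpha)-\ell(\lambda)=\ell(\omega)-\ell(\lambda)-\int_\alpha^1(1-w)G''(w)\,dw.
$$
Here $\ell(\omega)-\ell(\lambda)\ge0.04\,\omega^p>0.036$. Since $c>0.609$, for $0.716\le w\le1$ we have
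$$
G'(w)=ce^{1-w}-\int_w^1e^{t-w}t^{p-1}dt\ge e^{1-w}(c+\log w)\ge0.609+\log w.
$$
As $G''=w^{p-1}-G'$, the integral term is at most
$$
\int_{0.716}^1(1-w)\Big(\frac1w-0.609-\log w\Big)dw<0.035.
$$
Hence $\Psi(\alpha)>0$ and $\ve_0(p)\ge0.96\,\omega$. \qed

\section{The rising sun lemma and direct inequalities}\label{direct}

We use the rising sun lemma in the following form \cite{kl}; see also \cite[Lemma~2.1]{ler}. \emph{If $\vf\in L^1(J)$ and $y\ge\av\vf J$, then there is an at most countable family of disjoint subintervals of $J$, on each of which the mean of $\vf$ equals $y$, such that $\vf\le y$ almost everywhere outside their union.}

In this section $|Q|=1$ and $\av\vf Q=0$. All moments of $\vf$ are bounded in terms of $\|\vf\|_{\BMO^p}$.

\begin{proof}[Proof of Lemma \ref{shift}]
Apply the rising sun lemma at level $y$. The integral of $H(\vf-y)$ over each selected interval is non-positive because $H\in\cone_p$. Outside these intervals, $H(\vf-y)\le0$. The second statement follows by integrating over all levels above $y$.
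\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Fix $t$ and $n$, and put $y_i=it/n$. Repeated use of the rising sun lemma gives sets $Q=E_0\supset E_1\supset\dots\supset E_{n-1}$. Each $E_i$ is a disjoint union of intervals on which $\vf$ has mean $y_i$, and $\vf\le y_i$ almost everywhere off $E_i$. Hence
$$
\int_Q\frac tn\sum_{i<n}e^{y_i}H(y_i-\vf)\chi_{E_i}\le0.
$$
Let $S=\frac tn\sum_{i<n}\chi_{E_i}$. The integrand is a Riemann sum for
$$
\int_0^Se^yH(y-\vf)\,dy=e^S\Psi(S-\vf)-\Psi(-\vf).
$$
The error tends to $0$ pointwise as $n\to\infty$ and is dominated by a polynomial in $|\vf|$. Since $\Psi\ge0$, and $S=t$ where $\vf>t$, we obtain
$$
e^t\,|\{\vf>t\}|\,\inf_{w\le0}\Psi(w)\le\av{\Psi(-\vf)}Q.
$$
The right-hand side is bounded independently of $\vf$, since $\Psi$ has polynomial growth.
\end{proof}

For the rest of the paper, let
$$
\Lambda=\frac{e^{-\xi}}{1-\xi},\qquad F(x)=e^{\xi x}-\Lambda-\xi\Lambda x,\qquad A=\frac{\xi^2\Lambda}\kappa.
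$$
For $p>1$, both halves of Theorem~\ref{criterion} rest on the identities
\begin{align}
F(s-1)&=A\Big[q(1-s)+\int_0^sq(1+y-s)\,a_\xi(y)\,dy\Big],&&s\ge0,\label{id1}\\
F(-1-j)&=Aq(1+j)-\xi^2\Lambda\,\Delta_\xi(j),&&j\ge0.\label{id2}
\end{align}
To check them, note that $Aq(1-s)-F(s-1)$ and its derivative vanish at $s=0$, and that its second derivative is $A\kappa\,d_\xi(s)$. This gives \eqref{id2}. The integral in \eqref{id1} and its derivative also vanish at $0$, and its second derivative is $\kappa(k*a_\xi-a_\xi)=-\kappa d_\xi$. This gives \eqref{id1}. All first derivatives here are locally absolutely continuous.

\begin{proof}[Proof of sufficiency in Theorem \ref{criterion}]
Let $p>1$ and $\|\vf\|_{\BMO^p}\le\omega$, so that $\av{q(-\vf)}Q\le0$. Put $q_0=q\chi_{(-\infty,1)}$. Since $q\ge0$ on $[1,\infty)$, we have $q_0\le q$. So $x\mapsto q_0(-\omega x)$ lies in $\cone_p$, and it is non-positive for $x\le0$. By Lemma~\ref{shift},
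$$
\av{q_0(y-\vf)}Q\le0,\qquad y\ge0.
$$
By \eqref{id1}, \eqref{id2} and (B), for every real $x$,
$$
F(x)\le A\Big[q(-x)+\int_0^\infty q_0(y-x)\,a_\xi(y)\,dy\Big].
$$
Substitute $x=\vf$ and integrate over $Q$. By (A) we get $\av{F(\vf)}Q\le0$, that is, $\av{e^{\xi\vf}}Q\le\Lambda$. With Lemma~\ref{log}, this is \eqref{main}.

To justify the change in the order of integration, fix $\lambda\in(\xi,1)$. Since $\ve_0(p)=\omega$ by \cite{s,sv2}, the function $e^{\lambda\vf}$ is integrable. Also $|q_0(y-x)|$ is at most a constant times $e^{\lambda(x-y)}$, so Lemma~\ref{ren}(3) gives absolute convergence.
\end{proof}

\section{Perturbations and converse inequalities}\label{converse}

For a continuous function $g$ with compact support in $[0,\infty)$, let
$$
Tg(s)=-\E[q'(1-X)g(s+X)].
$$

\begin{lemma}\label{pert}
Let $g$ be as above, with $g=0$ if $p\le1$. Let $z$ be a step function on $(0,\infty)$ with bounded support and $\sup z-\inf z<2\omega$, with $z=0$ if $p>2$. Suppose that for all $s\ge0$,
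\begin{equation}\label{feas}
Tg(s)\le0\qquad\text{and}\qquad Tg(0)+\int_s^\infty q(1+z(y))\,dy\le0,
\end{equation}
and that
$$
U:=\E[F'(X-1)g(X)]+\int_0^\infty F(-1-z(y))\,dy>0.
$$
Then $C(\xi\omega,p)>\Lambda$.
\end{lemma}

\begin{proof}
For small $\eta>0$, put
$$
f_\eta(s)=s+\eta g(s)-z(s/\eta),\qquad\vf_\eta(t)=f_\eta(\log(1/t)),\quad t\in Q=(0,1).
$$
We claim that $\|\vf_\eta\|_{\BMO^p}\le\omega+o(\eta)$. To see this, we bound $\mathcal O(Y)$ for $Y=f_\eta(s+X_L)$, uniformly in $s\ge0$ and $L$.

The values of $Y$ lie in an interval of length $\sup z-\inf z+L+O(\eta)$. The quantity $\mathcal O(Y)^{1/p}$ is at most this length, and at most half of it when $p\le2$. So there is $L_0>0$ such that $\mathcal O(Y)<\omega^p$ for $L\le L_0$ and small $\eta$. For any fixed $L_1<\infty$, $\mathcal O(Y)\to\mathcal O(X_L)$ uniformly in $s$ and $L\in[L_0,L_1]$. By Lemma~\ref{log}, $\mathcal O(Y)<\omega^p$ in this range too, once $\eta$ is small.

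It remains to treat large $L$. In this paragraph, $o(1)$ refers to the joint limit $\eta\to0$, $L\to\infty$ and is uniform in $s$. We have
$$
m:=\E Y=\E X_L+\eta\Big(\E g(s+X)-\int_{s/\eta}^\infty z+o(1)\Big).
$$
The term $z$ acts only where $s+X_L=O(\eta)$. There the density of $X_L$ is $1+o(1)$ and $X_L-m=-1+o(1)$. Hence
$$
\mathcal O(Y)=\E|X_L+\eta g(s+X_L)-m|^p+p\eta\Big(\int_{s/\eta}^\infty\ell(1+z)+o(1)\Big).
$$
Regard the first term on the right as a function of independent variables $\eta$ and $m$. As $(\eta,m,L)\to(0,1,\infty)$, its partial derivatives tend to $p\,\E[\ell'(X-1)g(s+X)]$ and $pc$, uniformly in $s$. For $p>1$ this follows by differentiating under the expectation. For $p\le1$ we have $g=0$, and we use
$$
\frac d{dm}\int_0^L|t-m|^pe^{-t}dt=|m|^p-e^{-L}|L-m|^p-\int_0^L|t-m|^pe^{-t}dt.
$$
Altogether,
$$
\mathcal O(Y)=\mathcal O(X_L)+p\eta\Big(Tg(s)+\int_{s/\eta}^\infty q(1+z)+o(1)\Big).
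$$
The integral vanishes unless $s=O(\eta)$, and in that case $Tg(s)=Tg(0)+o(1)$. By \eqref{feas}, $\mathcal O(Y)\le\omega^p+\eta\,o(1)$. Choosing first $L_1$ large and then $\eta$ small proves the claim.

The same expansion, with $s=0$, $L=\infty$ and $e^{\xi x}$ in place of $|x|^p$, gives
$$
\av{e^{\xi(\vf_\eta-\av{\vf_\eta}Q)}}Q=\Lambda+\eta U+o(\eta).
$$
Multiplying $\vf_\eta$ by a factor $1-o(\eta)$ makes its norm at most $\omega$. This changes the last average by $o(\eta)$, because $\xi<1$ and $f_\eta(s)-s$ is uniformly bounded. For small $\eta$ the average therefore still exceeds $\Lambda$.
\end{proof}

The jumps allowed in Lemma~\ref{pert} are limited in size. The next lemma shows that a failure of (B) can be detected within that limit.

\begin{lemma}\label{jump}
Let $1<p<2$ and $d_\xi(0)\ge0$. If {\rm(B)} fails, then $\Delta_\xi(j)<0$ for some $j<7/5$.
\end{lemma}

\begin{proof}
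Let $\delta=2-p$. The inequality $\Delta_\xi(j)<0$ means that the ratio
$$
\int_0^j(j-y)e^{-\xi y}dy\Big/\int_0^j(j-y)(1+y)^{-\delta}dy
$$
exceeds $k(0)/(1-\xi)$, which is at least $1$. The ratio tends to $1$ as $j\to0$ and to $0$ as $j\to\infty$. So it attains its maximum $R$ at some $j>0$, and $\Delta_\xi(j)<0$ there. By maximality, the function $D(y)=R(1+y)^{-\delta}-e^{-\xi y}$ satisfies $\int_0^j(j-y)D=\int_0^jD=0$.

Let $w(y)=\frac yj-\frac{e^{\xi y}-1}{e^{\xi j}-1}$. This function vanishes at $0$ and $j$, and $\xi w-w'$ is affine. With $y_0=\delta/\xi-1$, we get
$$
0=\int_0^j(\xi w-w')D=\int_0^jw\,(D'+\xi D)=R\xi\int_0^j\frac{w(y)\,(y-y_0)}{(1+y)^{1+\delta}}\,dy.
$$
Thus $y_0$ is the barycenter of the weight $w(y)(1+y)^{-1-\delta}$ on $(0,j)$. Since $\xi\ge1-k(0)$, Lemma~\ref{ren}(4) gives $y_0\le1/2$.

Suppose that $j\ge7/5$. The quotient $w(y)/(y(j-y))$ is positive and increasing, being a positive multiple of the divided difference of $e^{\xi\,\cdot}$ at $0,y,j$. So on $(0,7/5)$ our weight equals $y(\frac75-y)(1+y)^{-2}$ times an increasing function, and its barycenter is at least that of the latter weight. But
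$$
\int_0^{7/5}\frac{y(\frac75-y)(y-\frac12)}{(1+y)^2}\,dy=6.58-7.5\log2.4>0.
$$
This gives $y_0>1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{criterion}]
In each case we apply Lemma~\ref{pert}.

Let $p\le1$. Take $g=0$ and $z=\frac14(\chi_{(0,1)}-\chi_{(1,2)})$. Condition \eqref{feas} holds because $q(3/4)<0$ and, by concavity, $q(3/4)+q(5/4)\le0$. By strict convexity, $U=F(-5/4)+F(-3/4)>2F(-1)=0$.

Let $p>1$, and let $\zeta\ge0$ be a smooth function with compact support in $[0,\infty)$. The Volterra equation
$$
\kappa V(s)-\kappa\int_s^\infty k(t-s)V(t)\,dt=-(e^{-s}\zeta(s))'
$$
has a continuous solution that vanishes to the right of the support of $\zeta$. Put $g=e^sV$. The left-hand side is the derivative of $e^{-s}Tg(s)=-\int_s^\infty q'(1+s-t)V(t)\,dt$. Therefore $Tg=-\zeta$. Differentiating \eqref{id1} and integrating against $V$ gives
$$
\E[F'(X-1)g(X)]=-A\Big(\zeta(0)+\int_0^\infty\zeta(y)\,a_\xi(y)\,e^{-y}dy\Big).
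$$

If (A) fails, choose $\zeta$ so that $\zeta(0)=0$ and the last integral is negative, and take $z=0$. Then \eqref{feas} holds and $U>0$.

If (A) holds and (B) fails, then $p<2$ and $d_\xi(0)\ge0$ by Lemma~\ref{ren}(3). Take $j$ from Lemma~\ref{jump}; then $j<7/5<4/e<2\omega$. Let $z=j\chi_{(0,1)}$, and let $0\le\zeta\le\zeta(0)=q(1+j)$, with $\zeta$ supported in a short interval $[0,s_0]$. Then \eqref{feas} holds. By \eqref{id2},
$$
U=-\xi^2\Lambda\,\Delta_\xi(j)-A\int_0^{s_0}\zeta\,a_\xi\,e^{-y}dy,
$$
which is positive for small $s_0$.
\end{proof}

\end{document}
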